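\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp Spectral Gap Estimates]{Sharp Spectral Gap Estimates for Finitely Differentiable Quasi-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-periodic Schr\"odinger operator with a frequency of Diophantine exponent $\tau$ and a small $C^k$ potential $V$, we show that the gap with label $m$ has length at most $C\|V\|_k|m|^{-k}$ whenever $k>2\tau$. This removes the loss $34\tau$ from an estimate of Cai, Gao and He, and we construct potentials that attain the bound. The threshold $2\tau$ is also sharp. If $\tau$ is the exact exponent of the frequency, the bound fails for some arbitrarily small potentials when $1<k<2\tau$. For $k\le1$ it holds for every potential.
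\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Let $V$ be a real continuous function on $\T^d=\R^d/\Z^d$, and let $1,\alpha_1,\dots,\alpha_d$ be rationally independent. This paper concerns the operators
\[
(H_{V,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+V(\theta+n\alpha)u_n
\]
on $\ell^2(\Z)$. Their spectrum $\Sigma_V$ does not depend on $\theta$. Its gaps $G_m(V)=(E_m^-,E_m^+)$, some of which may be empty, carry labels $m\in\Z^d\setminus\{0\}$. To first order in $V$, the length of $G_m(V)$ is $2|\widehat V(m)|$. The natural estimate for $V\in C^k$ is therefore
\begin{equation}\label{goal}
|G_m(V)|\le C\|V\|_k|m|^{-k},\qquad m\in\Z^d\setminus\{0\}.
\end{equation}
Here $|m|=\sum|m_i|$, and $C^k$ is the H\"older class if $k>0$ is not an integer. Put $\|x\|_\T=\dist(x,\Z)$. The class $\mathrm{DC}_d(\gamma,\tau)$ consists of the frequencies with $\|\ip n\alpha\|_\T\ge\gamma|n|^{-\tau}$ for all $n\ne0$.

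The best previous result known to us is due to Cai, Gao and He \cite{CGH}. For $\tau>d$, integers $k>182\tau+2$ and small $\|V\|_k$, they prove $|G_m(V)|=O(|m|^{-(k-34\tau)})$. For $k>361\tau$ and $\delta>0$, they construct small potentials with $|G_m(V)|\ge|m|^{-(1+\delta)k-6\tau}$ for infinitely many $m$. Our main result closes the interval between these exponents.

\begin{theorem}\label{main}
Let $\alpha\in\mathrm{DC}_d(\gamma,\tau)$ with $\gamma>0$ and $\tau\ge d$, and let $k>2\tau$ be real. There are $\varepsilon,c,C>0$, depending only on $\gamma,\tau,k,d$, for which the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Every $V\in C^k(\T^d,\R)$ with $\|V\|_k\le\varepsilon$ satisfies \eqref{goal}. If $k\in\N$, then also $|m|^k|G_m(V)|\to0$ as $|m|\to\infty$.
\item Let $0<\varepsilon_0\le\varepsilon$. For each $m\ne0$ there is $V$ with $\|V\|_k\le\varepsilon_0$ and
\[
|G_m(V)|\ge c\,\varepsilon_0|m|^{-k}.
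\]
If $k\notin\N$, a single $V$ with $\|V\|_k\le\varepsilon_0$ satisfies this for infinitely many $m$. If $k\in\N$ and $\omega$ is any function tending to $0$ at infinity, a single such $V$ satisfies $|G_m(V)|\ge\omega(|m|)|m|^{-k}$ for infinitely many $m$.
\end{enumerate}
\end{theorem}

The next theorem describes lower regularity.

\begin{theorem}\label{range}
\begin{enumerate}[label=(\arabic*)]
\item If $0<k\le1$, then \eqref{goal} holds with $C=C(k,d)$ for every $V\in C^k(\T^d,\R)$ and every rationally independent frequency.
\item Let $\alpha$ be Diophantine, let $k>1$, and put $\ell=\liminf_{|q|\to\infty}|q|^{k/2}\|\ip q\alpha\|_\T$. Assume that $\ell=0$, or that $\ell<\infty$ and $k\notin\N$. Then there are potentials $V\in C^k(\T^d,\R)$ of arbitrarily small norm with $\sup_m|m|^k|G_m(V)|=\infty$.
\end{enumerate}
\end{theorem}

Let $\tau(\alpha)\ge d$ be the infimum of the Diophantine exponents of $\alpha$; it equals $d$ for almost every $\alpha$. Thus, for every Diophantine frequency and every $k\ne2\tau(\alpha)$,
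\[
\eqref{goal}\text{ holds for all small }V\in C^k\quad\Longleftrightarrow\quad k\le1\ \text{ or }\ k>2\tau(\alpha).
\]
At $k=2\tau(\alpha)$ we decide only the cases covered by Theorem~\ref{range}(2). For instance, $C^2$ potentials with the golden mean frequency remain open. We also do not find the best exponent for $1<k<2\tau(\alpha)$.

Smallness is needed only in a low norm, and only relative to an almost reducible background, as defined in Section~\ref{sec:coc}.

\begin{theorem}\label{sub}
Let $\alpha\in\mathrm{DC}_d(\gamma,\tau)$ and $k_0>2\tau$, and let $V_0$ be an almost reducible analytic potential. There is $\varepsilon>0$ such that $|G_m(V_0+V)|=O(|m|^{-k})$ for every $k\ge k_0$ and every $V\in C^k(\T^d,\R)$ with $\|V\|_{k_0}\le\varepsilon$.
\end{theorem}

This applies to $V_0=0$. When $d=1$, it applies to every subcritical $V_0$ by Avila's theorem \cite{A10,A23}, for example to $2\lambda\cos2\pi\theta$ with $|\lambda|<1$.

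\subsection{Reducibility}
Eliasson \cite{E} developed the KAM treatment of resonances for small analytic potentials. Hou and You \cite{HY} removed all non-resonant terms at once by an implicit function argument. Avila and Jitomirskaya \cite{AJ} balanced the size of a conjugacy against the distance to a normal form to obtain $\frac12$-H\"older continuity of the integrated density of states. We use all three ideas.

In finite regularity these methods are combined with analytic smoothing \cite{Z}. Cai, Chavaudret, You and Zhou \cite{CCYZ} proved quantitative almost reducibility for large $k$. Cai, Lv and Wang \cite{CLW} proved reducibility for $k>14\tau+2$ under arithmetic conditions on the rotation number. Wang and You \cite{WY} treat certain much rougher potentials under a Diophantine condition adapted to their Fourier support. Lemma~\ref{iter} below gives quantitative almost reducibility for all small $C^k$ potentials with $k>2\tau$.

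\subsection{Spectral gaps}
Gap estimates through reducibility go back to Moser and P\"oschel \cite{MP}. For analytic potentials, exponential decay was proved by Damanik and Goldstein \cite{DG} in the continuum and by Leguil, You, Zhao and Zhou \cite{LYZZ} on the lattice. Ge, You and Zhou \cite{GYZ} found the exact rate for the almost Mathieu operator. For $C^k$ potentials, Cai and Wang \cite{CW} obtained the exponent $k/9$, which \cite{CGH} raised to $k-34\tau$. The lower bounds in \cite{CGH}, and in the work of He and Cheng cited there, use sparse Fourier series, as do ours.

\subsection{Main ideas of the proof}
The proofs in \cite{CW,CGH} reduce the cocycle at a gap edge to a parabolic matrix, and they lose powers of $|m|$ in passing from that matrix to the gap. We use instead that gap edges are $1$-Lipschitz functions of the potential in the uniform norm. Replacing $V$ by a trigonometric polynomial of degree $c|m|$ moves them by $O(|m|^{-k})$. We show that the $m$-th gap of this polynomial is smaller than any prescribed power of $|m|$, provided $c$ is small. Losses in that estimate are harmless.

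To reach $k>2\tau$, we keep the constant part of the cocycle equal to a rotation. With R\"ussmann's estimate \cite{R}, a KAM step at Fourier scale $L$ then needs only an error below $L^{-\tau}$. Restoring a rotation after each step lets the squared norm of the conjugacy grow to about $L^\tau$. The next part of the potential, of size $L^{-k}$, enters with size $L^{\tau-k}$, and this is below $L^{-\tau}$ exactly when $k>2\tau$.

Theorem~\ref{range}(1) rests on the description of the label as a winding number of Dirichlet eigenvalues \cite{H,KZ}. For Theorem~\ref{range}(2), we use the ground state representation (compare \cite{K}) and two-scale expansions \cite{BLP} to place rescaled Mathieu operators of growing coupling at the top of the spectrum.

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains background. Section~\ref{sec:kam} proves Theorems~\ref{main}(1) and \ref{sub}, together with a criterion for opening a gap. Theorem~\ref{main}(2) is proved in Section~\ref{sec:low} and Theorem~\ref{range} in Section~\ref{sec:range}.

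\section{Preliminaries}\label{sec:pre}

Matrices carry the operator norm, and $\|\cdot\|_0$ is the supremum over real points. We write $|F|_h$ for the supremum of $\|F\|$ on the strip $\{|\operatorname{Im}\theta_i|<h\text{ for all }i\}$. A bound on $|F|_h$ includes the assertion that $F$ is holomorphic there. We set $e_n(\theta)=e^{2\pi i\ip n\theta}$ and denote the mean of $f$ by $\langle f\rangle$. For the standard facts in the next two subsections, see \cite{DF}.

\subsection{Cocycles, conjugation and rotation number}\label{sec:coc}
Let
\[
S_E^V=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix},\qquad W=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_\phi=e^{2\pi\phi J}.
\]
All cocycles are taken over $\theta\mapsto\theta+\alpha$. A \emph{conjugacy} is a continuous map $B:\R^d\to\SL$ with $B(\theta+n)=\pm B(\theta)$ for $n\in\Z^d$. Its degree is the vector $n$ for which $B$ is homotopic to $R_{\ip n\theta/2}$; degrees add under products. We write $B*A=B(\cdot+\alpha)^{-1}AB$. Then
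\begin{equation}\label{switch}
B*S_{E'}^{V'}=(B*S_E^V)\exp\big((V'-V-E'+E)B^{-1}WB\big).
\end{equation}
An analytic potential $V_0$ is \emph{almost reducible} if for each $E\in\Sigma_{V_0}$ there are $h>0$ and conjugacies $B_j$ with $|B_j|_h<\infty$ such that $B_j*S_E^{V_0}$ converges to a constant in $|\cdot|_h$.

The fibered rotation number $\rho$ satisfies, with $2\rho$ taken modulo $\Z$,
\begin{equation}\label{rot}
2\rho(B*A)\equiv2\rho(A)-\ip{\deg B}\alpha,\qquad \|2\rho(R_\phi e^F)-2\phi\|_\T\le C\|F\|_0.
\end{equation}
If $A$ is uniformly hyperbolic, its two invariant directions are maps $\T^d\to\R/\pi\Z$ of the same degree $n\in\Z^d$, and $2\rho(A)\equiv\ip n\alpha$. We then say that $A$ is \emph{hyperbolic of degree $n$}. By the cone criterion, $A$ is hyperbolic of degree $\deg B$ whenever
\begin{equation}\label{cone}
B*A=\pm\diag(e^\lambda,e^{-\lambda})e^F,\qquad\lambda>0,\quad\|F\|_0\le c\min\{\lambda,1\},
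\end{equation}
where $c$ is an absolute constant.

\subsection{Integrated density of states and spectral gaps}
The integrated density of states equals $1-2\rho(S_E^V)$, where $\rho\in[0,\frac12]$. For $m\ne0$, $[E_m^-,E_m^+]$ is the set of energies with $2\rho(S_E^V)\equiv\ip m\alpha$. By Johnson's theorem \cite{Jo}, $E\in G_m(V)$ if and only if $S_E^V$ is hyperbolic of degree $m$. The min-max principle gives
\begin{equation}\label{lip}
|E_m^\pm(V)-E_m^\pm(V')|\le\|V-V'\|_0.
\end{equation}
For $V=0$, both edges equal $E_m^0=2\cos2\pi\phi_m$, where $\phi_m\in(0,\frac12)$ and $2\phi_m\equiv\ip m\alpha$. If $\alpha\in\mathrm{DC}_d(\gamma,\tau)$, then
\begin{equation}\label{free}
\begin{gathered}
P_m=(\sin2\pi\phi_m)^{-1/2}\begin{pmatrix}1&0\\\cos2\pi\phi_m&\sin2\pi\phi_m\end{pmatrix}\\
\text{satisfies}\qquad P_m*S^0_{E_m^0}=R_{\phi_m},\qquad\|P_m\|^2\le\gamma^{-1}|m|^\tau.
\end{gathered}
\end{equation}

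\subsection{Analytic approximation}
Fix a smooth even function $\chi:\R^d\to[0,1]$ equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. For real $N\ge1$, let $\mathcal T_Nf=\sum\chi(n/N)\widehat f(n)e_n$. This is convolution with a kernel of bounded $L^1$ norm, so $\mathcal T_N$ is bounded uniformly in $N$ in all our norms. The inequalities of Jackson and Bernstein read
\begin{equation}\label{JB}
\|f-\mathcal T_Nf\|_0\le C_kN^{-k}\|f\|_k,\qquad |g|_h\le e^{2\pi hN}\|g\|_0,
\end{equation}
where $g$ is a trigonometric polynomial of degree at most $N$. For $k\in\N$, density of smooth functions improves the first bound to $o(N^{-k})$. Summing Fourier coefficients gives, for $0<h\le1$,
\begin{equation}\label{tail}
|f-\mathcal T_Nf|_{h/2}\le Ch^{-d}e^{-\pi hN/4}|f|_h.
\end{equation}
Finally, suppose that $|q_{j+1}|\ge2|q_j|$ and $\|w_j\|_r\le s_j|q_j|^{r-k}$ for all integers $0\le r\le k+1$. The usual estimate for lacunary series is
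\begin{equation}\label{lac}
\Big\|\sum w_j\Big\|_k\le C\sum s_j,\qquad\text{and}\qquad\Big\|\sum w_j\Big\|_k\le C\sup s_j\quad\text{if }k\notin\N.
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lin}
Let $A\in\SL$ and $\|A-R_\phi\|\le\epsilon$.
\begin{enumerate}[label=(\arabic*)]
\item If $0<\epsilon'\le\min\{\epsilon,\frac1{10}\}$, there is $P\in\SL$ with $\|P\|^2\le3\epsilon/\epsilon'$ such that $P^{-1}AP$ either lies within $2\epsilon'$ of a rotation or equals $\pm\diag(e^\lambda,e^{-\lambda})$ with $\sinh\lambda\ge\epsilon'$.
\item If $\epsilon\le\|2\phi\|_\T$, there is $P\in\SL$ with $\|P-I\|\le\epsilon/\|2\phi\|_\T$ such that $P^{-1}AP$ is a rotation.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugation by a rotation, $A=\left(\begin{smallmatrix}t&x\\y&t\end{smallmatrix}\right)$ with $|x|\ge|y|$. Both $-x$ and $y$ are within $\epsilon$ of $\sin2\pi\phi$. Hence $z=\sqrt{|xy|}$ satisfies $|x|\le z+2\epsilon$. Conjugation by $\diag(\xi,\xi^{-1})$ replaces $(x,y)$ by $(x/\xi^2,y\xi^2)$.

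For (1), take $\xi^2=\max\{1,|x|/\max\{z,\epsilon'\}\}\le1+2\epsilon/\epsilon'$. If $z\ge\epsilon'$, both new entries have modulus $z$. The matrix is then a rotation, or it is symmetric with eigenvalues $t\pm z$ and a further rotation diagonalizes it. If $z<\epsilon'$, both entries have modulus at most $\epsilon'$, and the matrix is within $2\epsilon'$ of $\pm I$.

For (2), $|\sin2\pi\phi|\ge2\|2\phi\|_\T$ gives $xy<0$ and $|y|\ge\|2\phi\|_\T$. Take $\xi^4=|x/y|\le1+2\epsilon/\|2\phi\|_\T$ and undo the initial rotation.
\end{proof}

\begin{lemma}\label{weyl}
There are absolute constants $c,C$ such that $B*S_E^V=R_\phi e^F$ and $\|F\|_0\le c$ imply $\dist(E,\Sigma_V)\le C\|F\|_0$.
\end{lemma}

\begin{proof}
Let $v=(1,-i)^{\mathsf T}$ and $w_n=e^{2\pi in\phi}B(n\alpha)v$, and let $u_n$ be the first entry of $w_n$. Since $B$ is real, $|w_n|$ is the Hilbert--Schmidt norm of $B(n\alpha)$. It is therefore bounded and at least $1$. From $R_\phi v=e^{2\pi i\phi}v$ we get
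\[
S_E^V(n\alpha)w_n=w_{n+1}+r_n,\qquad|r_n|\le C\|F\|_0|w_{n+1}|.
\]
The second row gives $|w_{n+1}|\le2(|u_n|+|u_{n+1}|)$. The two rows together give $|((H-E)u)_n|\le|r_n|+|r_{n-1}|$, where $H=H_{V,\alpha,0}$. The restriction $u^T$ of $u$ to $[1,T]$ thus satisfies $\|(H-E)u^T\|\le C\|F\|_0\|u^T\|+O(1)$, while $\|u^T\|\to\infty$ as $T\to\infty$.
\end{proof}

\section{Dynamical estimates of \texorpdfstring{$C^k$}{Ck} quasi-periodic cocycles}\label{sec:kam}

In this section and the next, $\alpha\in\mathrm{DC}_d(\gamma,\tau)$ and $k_0>2\tau$. For Theorem~\ref{main} we take $k_0=k$. Constants depend only on $\gamma,\tau,d,k_0$ unless stated otherwise.

\subsection{Choice of parameters and quantitative almost reducibility}
Fix $\sigma\in(0,1)$ so small that
\begin{equation}\label{par}
b=\tau(1+2\sigma)\qquad\text{satisfies}\qquad(2b+2\sigma)(1+\sigma)<k_0,
\end{equation}
and put $\eta_K=\frac\gamma{40}(2K)^{-\tau}$. The points $\ip n\alpha$ with $|n|\le K$ are $40\eta_K$-separated in $\T$. Given $\phi$, at most one such $n$ satisfies $\|2\phi-\ip n\alpha\|_\T<\eta_K$. Call it $n_*$, and set $n_*=0$ if there is none.

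Let $Q=\left(\begin{smallmatrix}1&-i\\-i&-1\end{smallmatrix}\right)$, so that $R_\phi QR_\phi^{-1}=e^{4\pi i\phi}Q$. A map $F:\T^d\to\mathrm{sl}(2,\R)$ can be written as $F=uJ+wQ+\overline{w}\,\overline Q$ with $u$ real. Define
\[
G_F=\widehat u(0)J+2\operatorname{Re}\big(\widehat w(n_*)Q\big).
\]

\begin{lemma}\label{step}
There is $c_1>0$ with the following property. Let $0<h\le1$, $K\ge2/h$ and $|F|_h\le\epsilon\le c_1K^{-\tau}$. Then there are a conjugacy $Z=e^YR_{\ip{n_*}\theta/2}$ and a constant $G\in\mathrm{sl}(2,\R)$ such that
\[
Z*(R_\phi e^F)=R_{\phi-\ip{n_*}\alpha/2}\,e^Ge^{F'},
\]
with
\[
|Y|_h\le CK^\tau\epsilon,\qquad\|G-G_F\|\le CK^\tau\epsilon^2,\qquad|F'|_{1/K}\le C\epsilon\min\{1,h^{-d}e^{-\pi hK/4}\}.
\]
In particular, $\deg Z=n_*$, $|Z|_{1/K}\le C$ and $\|G\|\le C\epsilon$.
\end{lemma}

\begin{proof}
We work in the space of periodic $\mathrm{sl}(2,\mathbb C)$-valued maps with finite norm $|\cdot|_h$. The operator $\mathcal LY=R_\phi^{-1}Y(\cdot+\alpha)R_\phi-Y$ has eigenvectors $e_nJ$, $e_nQ$ and $e_n\overline Q$. The eigenvalues are $e^{2\pi ix_n}-1$, where $x_n$ is respectively $\ip n\alpha$, $\ip n\alpha-2\phi$ and $\ip n\alpha+2\phi$. Let $\mathcal P$ be the projection onto the three modes $J$, $e_{n_*}Q$ and $e_{-n_*}\overline Q$, and let $\Pi=\mathcal T_K(1-\mathcal P)$. Both operators are uniformly bounded.

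In each family, the points $x_n$ that occur in the range of $\Pi$ are $\eta_K$-separated and at distance at least $\eta_K$ from $\Z$. Hence $\sum\|x_n\|_\T^{-2}\le C\eta_K^{-2}$. The Cauchy--Schwarz inequality and Parseval's identity, applied on each torus $\operatorname{Im}\theta=\mathrm{const}$, give
\begin{equation}\label{russ}
|\mathcal L^{-1}\Pi X|_h\le CK^\tau|X|_h.
\end{equation}

The function $\Phi(Y,T,F)=\log(e^{-Y-T}e^Fe^Y)+T-F$ is holomorphic near the origin of $\mathrm{sl}(2,\mathbb C)^3$. It vanishes when $T=F=0$, and its differential at the origin is zero. Therefore
\[
\|\Phi(Y,T,F)\|\le C(\|T\|+\|F\|)(\|Y\|+\|T\|+\|F\|).
\]
By \eqref{russ}, $\Psi(X)=F+\Phi(\mathcal L^{-1}\Pi X,\Pi X,F)$ is holomorphic on the ball $|X|_h<3\epsilon$, and $|\Psi(X)-F|_h\le CK^\tau\epsilon^2$ there. For small $c_1$, Cauchy's estimate shows that $\Psi$ is a contraction of the ball $|X|_h\le2\epsilon$ into itself. Its fixed point $X$ is real on $\T^d$, since $\Psi$ preserves this property, and $|X-F|_h\le CK^\tau\epsilon^2$. With $Y=\mathcal L^{-1}\Pi X$ we obtain
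\[
e^Y*(R_\phi e^F)=R_\phi e^{-Y-\Pi X}e^Fe^Y=R_\phi\exp\big(\mathcal PX+(1-\mathcal T_K)(1-\mathcal P)X\big).
\]
Conjugation by $R_{\ip{n_*}\theta/2}$ turns $\mathcal PX$ into the constant $G=G_X$. This rotation has norm at most $e^\pi$ on the strip of width $1/K\le h/2$. The bound for $F'$ now follows from \eqref{tail} and the boundedness of $\mathcal T_K$.
\end{proof}

We iterate this step along the approximations $U_L=\mathcal T_LU$.

\begin{lemma}\label{iter}
Let $V_0$ be almost reducible. There are $\varepsilon_1>0$ and $D,L_1\ge1$, which may also depend on $V_0$ and $\alpha$ if $V_0\ne0$, with the following property. Suppose that $\|U\|_{k_0}\le\varepsilon_1$, $\dist(E,\Sigma_{V_0})\le2\varepsilon_1$ and $L\ge L_1$. Then either $S_E^{V_0+U}$ is hyperbolic of some degree $n$ with $|n|\le D+L$, or there is a conjugacy $B$ with
\begin{equation}\label{PL}
\begin{gathered}
B*S_E^{V_0+U_L}=R_\phi e^F,\qquad|F|_{1/L}\le L^{-b},\\
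|B|_{1/L}^2\le DL^{b+\sigma},\qquad|\deg B|\le D+L.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Inductive step.} Assume \eqref{PL} and $D\|U\|_{k_0}\le1$. Let $L\ge L_*$, where $L_*$ is large and independent of $D$. Put $L_+=L^{1+\sigma}$. Apply Lemma~\ref{step} with $h=1/L$, $\epsilon=L^{-b}$ and $K=L_+/2$. This is allowed because $K^\tau\epsilon\le L^{-\sigma\tau}$. Since $hK=L^\sigma/2$, the remainder $F'$ is smaller than every power of $L^{-1}$.

The new constant $A=R_{\phi-\ip{n_*}\alpha/2}e^G$ is within $CL^{-b}$ of a rotation. Let $P$ be given by Lemma~\ref{lin}(1) with $\epsilon'=L_+^{-b}/10$, and set $B_+=BZP$. Then
\[
|B_+|_{1/L_+}^2\le CDL^{b+\sigma}(L_+/L)^b\le DL_+^{b+\sigma},\qquad|\deg B_+|\le D+L+K\le D+L_+.
\]
By \eqref{switch}, for $U'=U_{L_+}$ or $U'=U$,
\begin{equation}\label{new}
B_+*S_E^{V_0+U'}=P^{-1}AP\;e^{P^{-1}F'P}\exp\big((U'-U_L)B_+^{-1}WB_+\big).
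\end{equation}
By \eqref{JB} and \eqref{par}, the last exponent is at most
\[
CDL_+^{b+\sigma}L^{-k_0}\|U\|_{k_0}\le CL_+^{-b-\sigma},
\]
in the norm $|\cdot|_{1/L_+}$ if $U'=U_{L_+}$ and in $\|\cdot\|_0$ if $U'=U$. Both exponents in \eqref{new} are thus $o(L_+^{-b})$. If $P^{-1}AP$ is within $2\epsilon'$ of a rotation, the choice $U'=U_{L_+}$ gives \eqref{PL} at scale $L_+$. Otherwise, the choice $U'=U$ and \eqref{cone} show that $S_E^{V_0+U}$ is hyperbolic of degree $\deg B_+$.

\textbf{Initial step.} Fix $E_0\in\Sigma_{V_0}$. The limiting constant in the definition of almost reducibility has trace in $[-2,2]$, because uniform hyperbolicity is an open condition. By Lemma~\ref{lin}(1), it has conjugates arbitrarily close to rotations. Let $h$ be the width in that definition and $L_0=\max\{L_*,1/h\}$. We can choose $B$ with
\[
B*S_{E_0}^{V_0}=R_\phi e^F,\qquad|F|_h\le\tfrac14L_0^{-b(1+\sigma)}.
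\]
Let $D\ge|B|_h^2+|\deg B|$. If $|E-E_0|$ and $\|U\|_0$ are small, \eqref{switch} and \eqref{JB} give \eqref{PL} for all $L\in[L_0,L_0^{1+\sigma}]$. Every larger scale is reached from this interval by iterating $L\mapsto L_+$. Compactness of $\Sigma_{V_0}$ provides uniform $\varepsilon_1,D,L_1$ with $D\varepsilon_1\le1$. If $V_0=0$, the initial conjugacies are constant and do not involve $\alpha$.
\end{proof}

\subsection{An upper bound for spectral gaps}
We first treat trigonometric polynomials.

\begin{theorem}\label{poly}
Let $V_0$ and $\varepsilon_1$ be as in Lemma~\ref{iter}, and let $p>0$. There is $C_p$, depending on $p$ and on the same data as $\varepsilon_1$, with the following property. If $U$ is a real trigonometric polynomial of degree at most $N$, where $N\ge1$, and $\|U\|_{k_0}\le\varepsilon_1$, then for $|m|\ge C_pN$,
\[
|G_m(V_0+U)|\le C_p|m|^{-p}.
\]
If $V_0=0$, the right side can be replaced by $C_p\|U\|_0|m|^{-p}$.
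\end{theorem}

\begin{proof}
Put $\Lambda=16(p+d+\tau+1)/\pi$ and $L=|m|/(\Lambda\ln|m|)$. Taking $C_p$ large makes $|m|$ as large as we wish and ensures
\begin{equation}\label{wide}
e^{2\pi N/L}\le|m|^{2\pi\Lambda/C_p}\le L^\sigma.
\end{equation}
Suppose that $G_m(V_0+U)$ is nonempty, and let $E$ be its midpoint. The gaps of $V_0$ are disjoint, so $|G_m(V_0)|\le\varepsilon_1$ for large $|m|$. Then $\dist(E,\Sigma_{V_0})\le2\varepsilon_1$ by \eqref{lip}. The cocycle $S_E^{V_0+U}$ is hyperbolic of degree $m$, and $|m|>D+L$. Hence Lemma~\ref{iter} yields \eqref{PL}.

By \eqref{JB} and \eqref{wide}, $|U-U_L|_{1/L}\le CL^{\sigma-k_0}\|U\|_{k_0}$. Since $2b+2\sigma<k_0$, \eqref{switch} gives, with a new $F$,
\begin{equation}\label{last}
B*S_E^{V_0+U}=R_\phi e^F,\qquad|F|_{1/L}\le\epsilon,\qquad|\deg B|\le|m|/4,
\end{equation}
where $\epsilon=2L^{-b}$. If $V_0=0$, we may instead take $B=P_m$ from \eqref{free}. Then $F=(U-E+E_m^0)P_m^{-1}WP_m$, and $|E-E_m^0|\le\|U\|_0$. So for $V_0=0$ we can arrange \eqref{last} with
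\[
\epsilon=\min\{2L^{-b},\,C|m|^{\tau+1}\|U\|_0\}.
\]

In either case $|m|^\tau\epsilon\to0$ as $|m|\to\infty$, because $b>\tau$. Apply Lemma~\ref{step} with $h=1/L$ and $K=|m|/4$. We obtain
\[
(BZ)*S_E^{V_0+U}=R_{\phi'}e^Ge^{F'},\qquad\|F'\|_0\le C\epsilon L^d|m|^{-\pi\Lambda/16}\le C\epsilon|m|^{-p-\tau-1}.
\]
The vector $n=\deg(BZ)$ satisfies $|n|\le|m|/2$, so $0<|m-n|\le2|m|$. By \eqref{rot},
\[
\|2\phi'\|_\T\ge\|\ip{m-n}\alpha\|_\T-C\epsilon\ge c|m|^{-\tau}.
\]
Lemma~\ref{lin}(2) therefore conjugates $R_{\phi'}e^G$ to a rotation by a matrix of norm at most $2$. Lemma~\ref{weyl} now gives
\[
|G_m(V_0+U)|=2\dist(E,\Sigma_{V_0+U})\le C\epsilon|m|^{-p-\tau-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(1) and \ref{sub}]
Choose $\varepsilon$ so that $\|V\|_{k_0}\le\varepsilon$ implies $\|\mathcal T_NV\|_{k_0}\le\varepsilon_1$ for all $N$. Let $p=k+1$, $|m|\ge C_p$ and $N=|m|/C_p$. By \eqref{lip},
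\[
|G_m(V_0+V)|\le2\|V-\mathcal T_NV\|_0+|G_m(V_0+\mathcal T_NV)|.
\]
The first term is at most $C\|V\|_k|m|^{-k}$, and it is $o(|m|^{-k})$ if $k\in\N$. By Theorem~\ref{poly}, the second is $O(|m|^{-k-1})$, and it is at most $C\|V\|_0|m|^{-k-1}$ if $V_0=0$. For $V_0=0$ and $|m|<C_p$, use $|G_m(V)|\le2\|V\|_0$.
\end{proof}

\subsection{A lower bound for spectral gaps}

\begin{lemma}\label{open}
There are $c_2,c_3\in(0,1)$ with the following property. Let $m\ne0$, $h=1/|m|$ and $\lambda>0$, and let $W_0\in\mathrm{sl}(2,\R)$ be nilpotent with norm $\nu>0$. Suppose that $\deg B=0$ and $B*S_E^U=R_\phi e^F$, where $2\phi\equiv\ip m\alpha$ and
\[
|F|_h\le c_2\lambda\nu,\qquad|B^{-1}WB-W_0|_h\le c_2\nu,\qquad\lambda\nu\le c_3|m|^{-b}.
\]
Then $V=U+\lambda\cos2\pi\ip m\theta$ satisfies $|G_m(V)|\ge c_2\lambda$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $c_2$ or $c_3$. Let $|t|\le c_2\lambda$. By \eqref{switch}, $B*S_{E+t}^V=R_\phi e^{\widetilde F}$ with
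\[
\big|\widetilde F-\lambda\cos(2\pi\ip m\theta)W_0\big|_h\le Cc_2\lambda\nu,\qquad|\widetilde F|_h\le\epsilon=C\lambda\nu.
\]
Take $K=\Lambda|m|^{1+\sigma}$, where $\Lambda\ge2$ is so large that $h^{-d}e^{-\pi hK/4}\le c_2$ for all $m$. Then take $c_3$ so small that $K^\tau\epsilon\le\min\{c_1,c_2\}$. Lemma~\ref{step} applies with $n_*=m$, and $R_{\phi-\ip m\alpha/2}=\pm I$. If $W_1$ is the symmetric part of $W_0$, then $\|G_{\widetilde F}-\frac\lambda2W_1\|\le Cc_2\lambda\nu$. Consequently
\[
(BZ)*S_{E+t}^V=\pm e^{\lambda W_1/2}e^{F''},\qquad\|F''\|_0\le Cc_2\lambda\nu.
\]
A rotation diagonalizes $W_1$, whose eigenvalues are $\pm\nu/2$. For small $c_2$, \eqref{cone} shows that $S_{E+t}^V$ is hyperbolic of degree $m$. Thus $E+t\in G_m(V)$.
\end{proof}

\section{Proof of Theorem~\ref{main}(2)}\label{sec:low}

To apply Lemma~\ref{open} repeatedly, we use labels whose gaps lie near $E=0$.

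\begin{lemma}\label{nonres}
There are $\varepsilon_2>0$ and an infinite set $\mathcal K\subset\Z^d$ with the following property. Let $U$ be a real trigonometric polynomial with $\|U\|_k\le\varepsilon_2$. For every sufficiently large $m\in\mathcal K$, and $E=E_m^+(U)$, there is a conjugacy $B$ of degree $0$ such that
\[
B*S_E^U=R_{\phi_m}e^F,\qquad|F|_{1/|m|}\le|m|^{-k-1},\qquad|B^{-1}WB-W|_{1/|m|}\le c_2.
\]
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Decrease $\varepsilon$ so that $\varepsilon\le\min\{1,\varepsilon_2\}$. For a single label, take $V=\lambda\cos2\pi\ip m\theta$ with $\lambda=c\varepsilon_0|m|^{-k}$. Apply Lemma~\ref{open} with $U=0$, $B=P_m$, $F=0$ and $W_0=P_m^{-1}WP_m$. Its hypotheses hold for small $c$, because $\nu\le\gamma^{-1}|m|^\tau$ and $k>b+\tau$.

For infinitely many labels, let $s_j=c\varepsilon_0$ if $k\notin\N$ and $s_j=c\varepsilon_02^{-j}$ if $k\in\N$. Put
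\[
V=\sum_{j\ge1}\lambda_j\cos2\pi\ip{m_j}\theta,\qquad\lambda_j=s_j|m_j|^{-k},
\]
where $m_j\in\mathcal K$ and $|m_{j+1}|\ge2|m_j|$. By \eqref{lac}, $V$ and its partial sums $V^{(j)}$ have $C^k$ norm at most $\varepsilon_0$ if $c$ is small. Choose the $m_j$ inductively, so large that Lemma~\ref{nonres} applies to $V^{(j-1)}$ and
\[
|m_j|^{-k-1}\le c_2\lambda_j,\qquad\lambda_j\le c_3|m_j|^{-b},\qquad\lambda_j\le c_2\lambda_{j-1}/8.
\]
Lemma~\ref{open} with $W_0=W$ gives $|G_{m_j}(V^{(j)})|\ge c_2\lambda_j$. By \eqref{lip},
\[
|G_{m_j}(V)|\ge c_2\lambda_j-2\sum_{i>j}\lambda_i\ge\tfrac12c_2s_j|m_j|^{-k}.
\]
For $k\in\N$ we also require $\omega(|m_j|)\le c_2s_j/2$ when choosing $m_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nonres}]
Let $\delta_n=\|\ip n\alpha-\frac12\|_\T$ and $f(M)=\min_{|n|\le M}\delta_n>0$. By Dirichlet's theorem, there are infinitely many $q$ with $\beta=\|\ip q\alpha\|_\T\le C/|q|$. Some multiple $n$ of such a $q$ has $\delta_n\le\beta$ and $|n|\le C\beta^{-2}$. So $f(M)\le CM^{-1/2}$ for arbitrarily large $M$. Since $0.9>2^{-1/2}$, there are arbitrarily large $M$ with $f(M)\le0.9f(M/2)$. Let $\mathcal K$ consist of the vectors $m$ attaining $f(M)$ for these $M$. Then $M/2<|m|\le M$, and $\delta_m\to0$ along $\mathcal K$. For $m\in\mathcal K$, $1\le K\le|m|/2$ and $|n|\le K$, we have
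\begin{equation}\label{nr}
\|\ip{m-n}\alpha\|_\T\ge\delta_n-\delta_m\ge\frac{\delta_n}{10}\ge\frac\gamma{20}(2K)^{-\tau}=2\eta_K.
\end{equation}
Here we used $\delta_n\ge\frac12\|\ip{2n}\alpha\|_\T$ and $\delta_0=\frac12$.

Fix a large constant $L_*$. Choose scales $L_{j+1}=L_j^{1+\sigma}$ that start at some $L_0\in[L_*,L_*^{1+\sigma}]$ and end at $L_r=|m|$. We construct $B_j$ of degree $0$ with
\[
B_j*S_E^{U_{L_j}}=R_{\phi^{(j)}}e^{F_j},\quad|F_j|_{1/L_j}\le L_j^{-b},\quad|B_j-I|_{1/L_j}\le C\sum_{i<j}L_i^{-\sigma\tau}.
\]
The last bound is $O(L_*^{-\sigma\tau})$. By \eqref{lip}, $|E|\le\|U\|_0+2\pi\delta_m$, and $S_0^0=R_{1/4}$. So we may take $B_0=I$ if $\varepsilon_2$ is small and $m$ is large.

Given $B_j$, let $K=L_{j+1}/2$. By \eqref{switch}, \eqref{rot} and \eqref{JB},
\[
\|2\phi^{(j)}-\ip m\alpha\|_\T\le CL_j^{-b}<\eta_K.
\]
By \eqref{nr}, Lemma~\ref{step} applies with $n_*=0$, and $\|2\phi^{(j)}\|_\T\ge\eta_K$. Hence $Z=I+O(L_j^{-\sigma\tau})$. Lemma~\ref{lin}(2) gives $P=I+O(L_j^{-\sigma\tau})$ conjugating the new constant to a rotation. Set $B_{j+1}=B_jZP$. Then \eqref{new} gives $|F_{j+1}|_{1/L_{j+1}}\le CL_j^{-k}\le L_{j+1}^{-b}$, which completes the induction.

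For large $m$ we have $U_{L_{r-1}}=U_{L_r}=U$. The last factor in \eqref{new} is then absent at the final step, so $F_r$ is smaller than every power of $|m|^{-1}$. By \eqref{rot}, the same holds for $\|\phi^{(r)}-\phi_m\|_\T$, since $B_r$ is close to $I$ and both angles are close to $\frac14$. Absorb this difference into $F_r$ and take $B=B_r$. The bound on $B^{-1}WB-W$ holds if $L_*$ is large.
\end{proof}

\section{Proof of Theorem~\ref{range}}\label{sec:range}

\subsection{Regularity at most one}

\begin{lemma}\label{wind}
If $V\in C^1(\T^d,\R)$, then $2|m_i|\,|G_m(V)|\le\|\partial_iV\|_0$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
For $E\in G_m(V)$, let $u^\pm$ be the real solutions of $H_{V,\alpha,\theta}u=Eu$ that decay at $\pm\infty$, normalized by $(u_0^\pm,u_{-1}^\pm)=(\cos\varphi^\pm,\sin\varphi^\pm)$. By uniform hyperbolicity they are continuous in $(\theta,E)$, up to sign, in $\ell^2$ of the corresponding half-line. Summing the Wronskian identity for two nearby parameter values shows that $\varphi^\pm$ are $C^1$, with
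\[
d\varphi^+=\sum_{n\ge0}(u_n^+)^2\,d\big(E-V(\theta+n\alpha)\big),\qquad d\varphi^-=-\sum_{n<0}(u_n^-)^2\,d\big(E-V(\theta+n\alpha)\big).
\]
Thus $\pm\partial_E\varphi^\pm\ge0$ and $|\partial_{\theta_i}\varphi^\pm|\le\|\partial_iV\|_0|\partial_E\varphi^\pm|$. Both $\varphi^\pm$ have degree $m$ as maps to $\R/\pi\Z$, so
\[
2\pi|m_i|\le\|\partial_iV\|_0\int_0^1\partial_E(\varphi^+-\varphi^-)\,d\theta_i.
\]
Integrate over $E\in G_m(V)$. Since $\varphi^+-\varphi^-$ avoids $\pi\Z$, its total increase across the gap is at most $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(1)]
Let $U=\mathcal T_{|m|}V$. For $0<k\le1$ we have $\|V-U\|_0\le C\|V\|_k|m|^{-k}$ and $\|\partial_iU\|_0\le C\|V\|_k|m|^{1-k}$. Apply Lemma~\ref{wind} to $U$ with $|m_i|\ge|m|/d$, and use \eqref{lip}.
\end{proof}

\subsection{Construction of potentials with large gaps}
For $\Lambda>0$, consider the Mathieu operator $-\partial_x^2+\Lambda\cos2\pi x$ on $\R$. Denote the bottom of its spectrum by $z_0\in[-\Lambda,0]$, and its gaps by $(z_l^-,z_l^+)$, $l\ge1$. Their lengths $\Delta_l(\Lambda)$ decay faster than any power of $l$. Let $\psi_0$ be the positive periodic solution at energy $z_0$, and put
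\[
\kappa(\Lambda)=\int_0^1\psi_0^2\int_0^1\psi_0^{-2},\qquad\Gamma(\Lambda)=\Lambda^{-1}\max_{l\ge1}l^k\Delta_l(\Lambda).
\]
The function $\kappa$ is continuous, and $\kappa>1$ because $\psi_0$ is not constant.

\begin{lemma}\label{mathieu}
If $k>1$, then $\Gamma(\Lambda)\to\infty$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu_l\in[z_l^-,z_l^+]$ be the Dirichlet eigenvalues on $[0,1]$. The trace formula for Hill's operator \cite{T,Cr} states that the value of the potential at $0$ is $z_0+\sum_l(z_l^-+z_l^+-2\nu_l)$. Hence $\sum_l\Delta_l\ge\Lambda-z_0\ge\Lambda$. Fix $l_0$. Test functions supported near $x=\frac12$ give $\nu_{l_0+1}\le-\Lambda+o(\Lambda)$, so $\sum_{l\le l_0}\Delta_l\le\nu_{l_0+1}-z_0=o(\Lambda)$. It follows that $1\le o(1)+\Gamma(\Lambda)\sum_{l>l_0}l^{-k}$. Since $l_0$ is arbitrary, the lemma follows.
\end{proof}

Write $f^\pm=f(\cdot\pm\alpha)$. For a positive $g\in C^\infty(\T^d)$, define
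\[
U_g=2-\frac{g^++g^-}g,\qquad a=gg^+,\qquad M_1=\langle g^2\rangle,\qquad M_2=\langle1/a\rangle,\qquad\mu(g)=M_1M_2.
\]
Thus $g$ gives a positive solution at energy $2$ for the potential $U_g$, and $\mu(g)$ is the effective mass at that energy. With $\mathcal Df=a(f^+-f)-a^-(f-f^-)$, we have
\begin{equation}\label{gs}
(gf)^++(gf)^-+(U_g-2)gf=g^{-1}\mathcal Df.
\end{equation}

\begin{lemma}\label{hom}
Let $\alpha$ be Diophantine. Fix $g$ and $\Lambda$, and put $\mu=\mu(g)$. Let $q$ run through a sequence with $\ip q\alpha\equiv\beta\pmod\Z$ and $\beta\to0^+$. For small $\beta$ there are positive $g_q\in C^\infty(\T^d)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for every integer $r\ge0$,
\[
\big\|U_{g_q}-U_g+\beta^2\mu^{-1}(\Lambda\cos2\pi\ip q\theta-z_0)\big\|_r=O(\beta^3|q|^r);
\]
\item $\mu(g_q)\to\mu\kappa(\Lambda)$;
\item for every $l\ge1$, $\ \liminf\beta^{-2}\max_\pm|G_{\pm lq}(U_{g_q})|\ge\Delta_l(\Lambda)/\mu$.
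\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha$ is Diophantine, there are smooth functions $\chi_1,y,\chi_2$ with
\[
\chi_1^+-\chi_1=\frac1{M_2a}-1,\qquad y-y^-=\frac{g^2}\mu-\frac1{M_2},\qquad\chi_2^+-\chi_2=\frac ya-\frac12-\chi_1^+.
\]
Indeed, the first two right sides have mean zero, and the free constant in $y$ can be chosen so that the third does too. With $x=\ip q\theta$, set
\[
\psi=\psi_0(x)+\beta\chi_1(\theta)\psi_0'(x)+\beta^2\chi_2(\theta)\psi_0''(x),\qquad g_q=g\psi.
\]
The shift $\theta\mapsto\theta+\alpha$ moves $x$ by $\beta$. Taylor's formula gives
\[
a(\psi^+-\psi)=\beta M_2^{-1}\psi_0'+\beta^2y\psi_0''+O(\beta^3),\qquad\mathcal D\psi=\beta^2\mu^{-1}g^2\psi_0''+O(\beta^3).
\]
Each remainder is $\beta^3$ times a smooth function of $(\theta,x,\beta)$ that does not depend on $q$. By \eqref{gs}, $U_{g_q}-U_g=-\mathcal D\psi/(g^2\psi)$. Together with $\psi_0''=(\Lambda\cos2\pi x-z_0)\psi_0$, this proves (i). Since $|q|\to\infty$, we have $\langle f_1(\theta)f_2(\ip q\theta)\rangle\to\langle f_1\rangle\langle f_2\rangle$ for continuous $f_1,f_2$. This proves (ii).

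Adding a constant to the potential does not change gap lengths. By (i) and \eqref{lip}, it therefore suffices to prove (iii) for $U_g-\beta^2\mu^{-1}\Lambda\cos2\pi x$. Let $E=2-\beta^2z/\mu$, with $z$ in a compact subinterval of $(z_l^-,z_l^+)$. Write a solution as $u_n=g_nf_n$ and put $v_n=\beta^{-1}a_{n-1}(f_n-f_{n-1})$, where $g_n,a_n,x_n$ are evaluated at $\theta+n\alpha$. By \eqref{gs},
\[
v_{n+1}=v_n+\beta\mu^{-1}(\Lambda\cos2\pi x_n-z)g_n^2f_n,\qquad f_{n+1}=f_n+\beta v_{n+1}/a_n.
\]
In the variables $(f,v)$, the cocycle is $I+\beta\mathcal M(\theta,x)+O(\beta^2)$, where
\[
\mathcal M(\theta,x)=\begin{pmatrix}0&1/a(\theta)\\\mu^{-1}(\Lambda\cos2\pi x-z)g(\theta)^2&0\end{pmatrix}.
\]
Let $\overline{\mathcal M}(x)$ be the mean of $\mathcal M$ in $\theta$. The system $Y'=\overline{\mathcal M}(x)Y$ is equivalent to $-f''+\Lambda\cos(2\pi x)f=zf$. Let $\Phi(x)$ be its propagator from $x$ to $x+1$.

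Cut the $T$-th iterate of the cocycle, where $T=\lfloor1/\beta\rfloor$, into blocks of length $n$. By unique ergodicity, a block starting at $x$ equals
\[
I+n\beta\big(\overline{\mathcal M}(x)+o(1)\big)+O(n^2\beta^2),
\]
where $o(1)\to0$ uniformly as $n\to\infty$. Let $\beta\to0$ and then $n\to\infty$. Convergence of Euler's method shows that the $T$-th iterate differs from $\Phi(\ip q\theta)$ by $o(1)$, uniformly in $\theta$ and $z$.

The matrix $\Phi(x)$ is hyperbolic. Its expanding direction has degree $\pm l$ in $x$, since a Floquet solution in the $l$-th gap has $l$ zeros per period. In $T$ steps, $x$ moves by $1+O(\beta)$. So for small $\beta$, the $T$-th iterate maps a narrow cone field around this direction strictly into itself, and the cocycle is hyperbolic of degree $\pm lq$. The change of variables $(u_0,u_{-1})\mapsto(f_0,v_0)$ is triangular, hence homotopic to a constant, and it affects the degree at most by a sign. The whole interval of energies under consideration thus lies in one of the gaps $G_{\pm lq}$. This proves (iii).
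\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(2)]
Call $\eta>0$ \emph{admissible} if some sequence as in Lemma~\ref{hom} has $\beta^2|q|^k\to\eta$. If $0<\ell<\infty$, then $\ell^2$ is admissible. If $\ell=0$, every $\eta>0$ is admissible: start with $\beta^2|q|^k\to0$ and multiply $q$ by $\lceil(\eta\beta^{-2}|q|^{-k})^{1/(k+2)}\rceil$.

Fix $\varepsilon_0>0$. We construct positive smooth functions $g^{(j)}$, starting from $g^{(1)}=1$. Given $g^{(j)}$, put $\mu_j=\mu(g^{(j)})$. Choose $s_j$, $\Lambda_j$ and an admissible $\eta_j$ with $s_j=\eta_j\Lambda_j/\mu_j$, as follows.
\begin{itemize}
\item If $\ell=0$, take $s_j=\varepsilon_02^{-j}$. Use Lemma~\ref{mathieu} to choose $\Lambda_j$ with $s_j\Gamma(\Lambda_j)\ge j$. This determines $\eta_j$.
\item If $\ell>0$, so that $k\notin\N$, take $s_j=\varepsilon_0$ and $\eta_j=\ell^2$. This determines $\Lambda_j$.
\end{itemize}
Let $l_j$ attain the maximum in $\Gamma(\Lambda_j)$. Apply Lemma~\ref{hom} along a sequence for $\eta_j$. Taking $q_j$ far enough along it, we obtain $g^{(j+1)}$, a label $m_j=\pm l_jq_j$, and $w_j=U_{g^{(j+1)}}-U_{g^{(j)}}$ with
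\begin{gather*}
\|w_j\|_r\le C_ks_j|q_j|^{r-k}\quad(0\le r\le k+1),\qquad\mu_{j+1}\ge\mu_j\kappa(\Lambda_j)^{1/2},\\
|m_j|^k|G_{m_j}(U_{g^{(j+1)}})|\ge\tfrac12s_j\Gamma(\Lambda_j).
\end{gather*}
We may also require $|q_j|\ge2|q_{j-1}|$ and $\|w_j\|_0\le2^{i-j-2}|G_{m_i}(U_{g^{(i+1)}})|$ for all $i<j$.

Let $V=\sum_jw_j$. Its partial sums are the potentials $U_{g^{(j)}}$, and $\|V\|_k\le C\varepsilon_0$ by \eqref{lac}. By \eqref{lip},
\[
|m_j|^k|G_{m_j}(V)|\ge\tfrac14s_j\Gamma(\Lambda_j).
\]
If $\ell=0$, the right side is at least $j/4$. If $\ell>0$, then $\Lambda_j$ is a fixed multiple of $\mu_j$, so $\Lambda_{j+1}\ge\Lambda_j\kappa(\Lambda_j)^{1/2}$. Since $\kappa$ is continuous and greater than $1$, this forces $\Lambda_j\to\infty$. The right side then tends to infinity by Lemma~\ref{mathieu}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A10} A. Avila, \emph{Almost reducibility and absolute continuity I}, arXiv:1006.0704.
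\bibitem{A23} A. Avila, \emph{KAM, Lyapunov exponents and the spectral dichotomy for typical one-frequency Schr\"odinger operators}, arXiv:2308.11071.
\bibitem{AJ} A. Avila and S. Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. 12 (2010), 93--131.
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{CCYZ} A. Cai, C. Chavaudret, J. You and Q. Zhou, \emph{Sharp H\"older continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles}, Math. Z. 291 (2019), 931--958.
\bibitem{CGH} A. Cai, Y. Gao and J. He, \emph{Polynomial spectral gap estimates for finitely differentiable quasi-periodic Schr\"odinger operators}, arXiv:2610.26977.
\bibitem{CLW} A. Cai, H. Lv and Z. Wang, \emph{Quantitative reducibility of $C^k$ quasi-periodic cocycles}, Ergodic Theory Dynam. Systems (2025).
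\bibitem{CW} A. Cai and X. Wang, \emph{Polynomial decay of the gap length for $C^k$ quasi-periodic Schr\"odinger operators and spectral application}, J. Funct. Anal. 281 (2021), 109035.
\bibitem{Cr} W. Craig, \emph{The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys. 126 (1989), 379--407.
\bibitem{DF} D. Damanik and J. Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators I, II}, Amer. Math. Soc., 2022 and 2024.
\bibitem{DG} D. Damanik and M. Goldstein, \emph{On the inverse spectral problem for the quasi-periodic Schr\"odinger equation}, Publ. Math. IH\'ES 119 (2014), 217--401.
\bibitem{E} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992), 447--482.
\bibitem{GYZ} L. Ge, J. You and Q. Zhou, \emph{Sharp spectral gaps, arithmetic localization, and reducibility via resonance analysis}, arXiv:2407.05490.
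\bibitem{H} Y. Hatsugai, \emph{Chern number and edge states in the integer quantum Hall effect}, Phys. Rev. Lett. 71 (1993), 3697--3700.
\bibitem{HY} X. Hou and J. You, \emph{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. 190 (2012), 209--260.
\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.
\bibitem{KZ} J. Kellendonk and I. P. Zois, \emph{Rotation numbers, boundary forces and gap labelling}, arXiv:math-ph/0506016.
\bibitem{K} S. M. Kozlov, \emph{Ground states of quasiperiodic operators}, Dokl. Akad. Nauk SSSR 271 (1983), 532--536.
\bibitem{LYZZ} M. Leguil, J. You, Z. Zhao and Q. Zhou, \emph{Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators}, arXiv:1712.04700.
\bibitem{MP} J. Moser and J. P\"oschel, \emph{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. 59 (1984), 39--85.
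\bibitem{R} H. R\"ussmann, \emph{On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus}, Lecture Notes in Phys. 38, Springer, 1975, 598--624.
\bibitem{T} E. Trubowitz, \emph{The inverse problem for periodic potentials}, Comm. Pure Appl. Math. 30 (1977), 321--337.
\bibitem{WY} X. Wang and J. You, \emph{Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.
\bibitem{Z} E. Zehnder, \emph{Generalized implicit function theorems with applications to some small divisor problems I}, Comm. Pure Appl. Math. 28 (1975), 91--140.
\end{thebibliography}

\end{document}
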